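\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\vz}{\langle v_0\rangle}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\fin}{f_{\rm in}}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{Div}

\title[The Vlasov--Poisson--Landau--Fermi--Dirac system]{Global solutions of the Vlasov--Poisson--Landau--Fermi--Dirac system with large initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

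\begin{document}

\begin{abstract}
We study the Vlasov--Poisson system on the three-dimensional torus, coupled to the Landau collision operator for fermions. For Coulomb collisions, we prove that every smooth, rapidly decaying datum obeying the Pauli bound generates a unique global smooth solution. The datum may be large and may have vacuum and saturated regions, and the field may be repulsive or attractive. For data with Gaussian decay, the same holds for all very soft potentials $\gamma\in(-3,-2]$, where global regularity was open even without a field. The proof combines polynomial barriers in velocity with Serre's compensated integrability. Its main new step is a comparison argument in which the barrier is a supersolution only outside a small set, and the diffusion is known to be elliptic only inside that set.
\end{abstract}

\maketitle

\section{Introduction}

A gas of fermions with long-range interactions is described by an occupation number $f(t,x,v)\in[0,1]$, where $t\ge0$, $x\in\T^3=\R^3/\mathbb Z^3$, and $v\in\R^3$. It solves
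\begin{equation}\label{e:main}
\begin{split}
&(\partial_t+v\cdot\nabla_x+E\cdot\nabla_v)f=\nabla_v\cdot\big(a[\tilde f]\nabla_vf-\tilde f\,b[f]\big),\qquad \tilde f=f(1-f),\\
&E=\kappa\nabla_x\varphi,\qquad \Delta_x\varphi=\rho-\int_{\T^3}\rho\dd x,\qquad \rho=\int_{\R^3}f\dd v.
\end{split}
\end{equation}
Here $a[g]$, $b[g]$, and $c[g]$ denote the convolutions of $g$ in $v$ with
\[
a(z)=|z|^{\gamma}\big(|z|^2I-z\otimes z\big),\qquad b(z)=\nabla\cdot a=-2|z|^\gamma z,\qquad c=-\nabla\cdot b.
\]
Thus $c(z)=2(3+\gamma)|z|^\gamma$ if $\gamma>-3$, and $c[g]=8\pi g$ if $\gamma=-3$. We treat \emph{very soft potentials}, $\gamma\in[-3,-2]$, and any $\kappa\in\R$. The case $\gamma=-3$, $\kappa>0$ models a degenerate electron plasma, and $\kappa<0$ corresponds to gravitation. When $\kappa=0$, \eqref{e:main} is the Landau--Fermi--Dirac equation.

We also need the non-divergence form. With $Y=\partial_t+v\cdot\nabla_x$, it reads
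\begin{equation}\label{e:nd}
\cL f=c[f]f(1-f),\qquad \cL=Y-A:D_v^2-B\cdot\nabla_v,
\end{equation}
where $A=a[\tilde f]$ and $B=b[\tilde f]-(1-2f)b[f]-E$.

Without collisions, large classical solutions have been known to be global since the work of Pfaffelmoser \cite{Pf} and Lions--Perthame \cite{LP}. Without the field, Golding--Henderson \cite{GH} recently constructed large global smooth solutions for $\gamma=-3$, and asked for which other $\gamma$ the exclusion principle suffices for global regularity. To our knowledge, no large-data regularity result is available when $\kappa\neq0$ or when $\gamma>-3$. This article treats both cases. Our starting point is the method that Henderson--Snelson--Tarfulea \cite{HST} used for local solutions of the classical Landau equation: weighted $L^\infty$ estimates by comparison with $e^{Ct}\vv^{-k}$, which need no lower bound on the diffusion.

\subsection{Main results}
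Let $\vv=\sqrt{1+|v|^2}$ and
\[
\|g\|_{n,k}=\sum_{|\mu|\le n}\|\vv^k\partial_{x,v}^\mu g\|_{L^\infty(\T^3\times\R^3)}.
\]
Let $\cS$ be the space of functions for which all of these norms are finite. A \emph{solution} on a time interval $I$ is a function $f\in C^\infty(I;\cS)$ that satisfies $0\le f\le1$ and \eqref{e:main}.

\begin{theorem}\label{t:main}
Let $\gamma\in[-3,-2]$ and $\kappa\in\R$, and let $\fin\in\cS$ satisfy $0\le\fin\le1$. If $\gamma>-3$, assume also that $\fin\le Ce^{-|v|^2/C}$ for some $C>0$. Then \eqref{e:main} has a unique solution on $[0,\infty)$ with $f(0)=\fin$.
\end{theorem}

For Coulomb collisions, the decay of $f$ is controlled by a zeroth-order norm of the datum. The growth in time is exponential, as it is in \cite{GH} without a field.

\begin{theorem}\label{t:coulomb}
Let $\gamma=-3$ and $k>5$. Every solution on $[0,T)$ satisfies $\|f(t)\|_{0,k}\le Ce^{Ct}$, where $C$ depends only on $k$, $\kappa$, and $\|\fin\|_{0,k}$.
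\end{theorem}

The passage from decay to smoothness is provided by a continuation criterion.

\begin{theorem}\label{t:cont}
Let $\gamma\in[-3,-2]$ and $\kappa\in\R$. Every $\fin\in\cS$ with $0\le\fin\le1$ generates a unique maximal solution, defined on some interval $[0,T)$. If $T<\infty$, then $\rho$ is unbounded on $[0,T)\times\T^3$.
\end{theorem}

We point out what these results leave open. They show that the range of exponents asked for in \cite{GH} contains $[-3,-2]$, but they do not locate its upper end. We work with smooth data, whereas \cite{GH} obtains existence, without uniqueness, from rough data. Finally, our bounds are not uniform in time, and they depend on $f\le1$, so they say nothing about the classical Vlasov--Poisson--Landau system.

\subsection{Pauli exclusion and loss of decay}\label{s:pauli}
A solution with $f\le1$ can still break down by filling larger and larger balls in velocity, so that $\rho$ blows up. Bounded solutions of the classical Landau equation do form singularities with unbounded density when $\gamma\in(\sqrt3,2]$; see \cite{BCG}.

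To measure this effect, let $R(t)$ be the smallest number such that $f\le(R/\vv)^k$. Contact with this barrier occurs only where $\vv\ge R$, and $\rho\lesssim R^3$. The maximum principle then gives, formally,
\begin{equation}\label{e:heur}
R'\lesssim R^{4+\gamma}+\|E\|_{L^\infty}.
\end{equation}
If $\gamma=-3$ and $\kappa=0$, this inequality is linear, which is the mechanism discovered in \cite{GH}. In all other cases it is superlinear, since the conservation laws give only $\|E\|_{L^\infty}\lesssim R^{4/3}$. To go further, one has to use the dispersion caused by transport, which \eqref{e:heur} ignores.

\subsection{Related work}
For the collisionless system, see also Schaeffer \cite{Sc}, Batt--Rein \cite{BR} for the torus, and the survey \cite{Re}. These proofs follow characteristics or use Duhamel's formula for free transport. Bouchut \cite{Bo} added a linear Fokker--Planck operator, relying on its explicit fundamental solution. In \eqref{e:main}, the diffusion depends on the solution, is a priori rough in $x$, and may vanish.

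For classical particles, Guo \cite{Guo} solved the Vlasov--Poisson--Landau system near a Maxwellian, and Guillen--Silvestre \cite{GS} ruled out blow-up for the homogeneous Landau equation. The inhomogeneous large-data theory of smooth solutions is local or conditional; see \cite{GIMV,CSS,HST0,HST}.

For fermions, Dolbeault \cite{Do} proved well-posedness of the Boltzmann equation with an integrable kernel. For the Landau--Fermi--Dirac equation with $\gamma=-3$, homogeneous smooth solutions are due to Golding--Gualdani--Zamponi \cite{GGZ}, and inhomogeneous weak solutions to Sampaio \cite{Sa}. The work closest to ours is \cite{GH}.

\subsection{Proof ideas}

\subsubsection{The field}
We obtain dispersion from Serre's inequality for positive symmetric tensors. Serre applied it to kinetic equations, including the Vlasov--Poisson system, in \cite{Se1,Se2}. It involves only the balance of mass and momentum, so collisions do not affect it. Since $f\le1$, it gives $\rho\in L^2_{t,x}$. The classical bound $\|E\|_{L^\infty}\lesssim\|\rho\|_{L^2}^{2/3}R$ then makes \eqref{e:heur} linear when $\gamma=-3$.

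\subsubsection{Potentials other than Coulomb}
Suppose $\gamma>-3$. A barrier growing at a rate proportional to $K$ is a supersolution outside $\cB=\{(t,x):\rho\ge K^3\}$. Inside $\cB$ there is a large amount of mass, so the diffusion is elliptic provided $f$ stays away from $1$. Combining Serre's inequality with the uncertainty principle, we obtain a kinetic Sobolev inequality that needs the velocity gradient only on $\cB$. De Giorgi's iteration then shows that $f$ cannot overshoot the barrier by much if $|\cB|$ is small. A second barrier, handled in the same way, keeps $f$ away from $1$.

The constants in this argument are of size $e^{CK}$, so $|\cB|$ must decay faster than exponentially in $K$. For this reason we first propagate the moment $\iint fe^{\vv^{3/2}}$. The friction term has a good sign against convex weights, and the remaining error is large only where the diffusion is elliptic. The same Sobolev inequality therefore applies.

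\subsection{Notation}
We write $\rho_g=\int g\dd v$, $\tilde\rho=\rho_{\tilde f}$, and
\[
\cE(t,x)=1+\int\vv^2f\dd v,\qquad M_n(t)=\iint\vv^nf\dd v\dd x.
\]
The symbols $\nabla$ and $D^2$ without subscripts act in $v$, and $\partial$ is any first derivative in $(x,v)$. Implied constants in $\lesssim$ may always depend on $\gamma$, $\kappa$, and the indices of the norms involved. Other dependencies are stated where they occur.

\subsection{Outline}
Section \ref{s:exist} contains the local theory and the proof of Theorem \ref{t:cont}. In Section \ref{s:serre}, we derive two consequences of Serre's inequality and settle the Coulomb case. Section \ref{s:moments} deals with moments, and Section \ref{s:point} completes the proof of Theorem \ref{t:main}. Appendix \ref{s:lower} contains the lower bounds for $f$ and $1-f$.

\section{Existence and continuation}\label{s:exist}

\subsection{Coefficient bounds}
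The linear maps taking $g$ to $a[g]$, $b[g]$, $c[g]$, and the field of $g$ commute with derivatives, and their values are bounded by $C\|g\|_{0,4}$. We also need the following standard estimates.

\begin{lemma}\label{l:coef}
Let $g:\R^3\to[0,1]$ be integrable, and let $e$ be a unit vector.
\begin{enumerate}
\item[(i)] We have $|a[g]|\lesssim|\cdot|^{\gamma+2}*g\lesssim\rho_g^{(5+\gamma)/3}$, $|b[g]|\lesssim\rho_g^{(4+\gamma)/3}$, and $0\le c[g]\lesssim\rho_g^{(3+\gamma)/3}$. In particular, all of these are $\lesssim1+\rho_g$, and $c[g]\lesssim1+\rho_g^{1/3}$.
\item[(ii)] If $\rho_g\ge2$ and $\int\vv^2g\le L^2$, then $a[g]e\cdot e\gtrsim L^{-4}\vv^{-3}$.
\item[(iii)] We have $a[\one_{\{|v|\le1\}}]e\cdot e\approx a[\vv^{-6}]e\cdot e\approx\vv^\gamma(1+|v\times e|^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), split the convolutions at $|z|=\rho_g^{1/3}$.

For the rest, note that $a(z)e\cdot e=|z|^\gamma|z\times e|^2$. In (ii), $g$ has mass at least $1$ in $\{|w|\le L\}$. The part of this ball where $|(v-w)\times e|^2\le1/(4\pi L)$ has volume at most $1/2$. Hence $a[g]e\cdot e\gtrsim L^{-1}(L+|v|)^{-3}$.

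In (iii), the lower bound follows from $\int_{|w|\le1}|(v-w)\times e|^2\dd w\approx1+|v\times e|^2$. For the upper bound we may assume $|v|\ge1$. The region $|w|\le|v|/2$ contributes at most $C|v|^\gamma\int(|v\times e|^2+|w|^2)\langle w\rangle^{-6}\dd w$, and its complement contributes at most $C\vv^{-3}$.
\end{proof}

\subsection{A priori estimates}
If $f$ is a solution and $\psi=\psi(v)$, integration by parts gives
\begin{equation}\label{e:weak}
\int\psi\,Yf\dd v=\int f\,(E\cdot\nabla\psi+A:D^2\psi)\dd v+\mathcal F[\psi],
\end{equation}
where
\begin{equation}\label{e:fric}
\mathcal F[\psi]=\int\big(fb[\tilde f]+\tilde fb[f]\big)\cdot\nabla\psi\dd v
=\iint f(v)\tilde f(w)\,b(v-w)\cdot\big(\nabla\psi(v)-\nabla\psi(w)\big)\dd w\dd v.
\end{equation}
Observe that $\mathcal F[\psi]\le0$ when $\psi$ is convex.

It follows from \eqref{e:weak} that $M_0$ and $M_2+\kappa\int|\nabla_x\varphi|^2$ are conserved. Since $f\le1$, we have $\rho^{(n+3)/3}\lesssim\int\vv^nf\dd v$. In particular,
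\[
\int|\nabla_x\varphi|^2\dd x\lesssim\|\rho\|_{L^{6/5}}^2\le\|\rho\|_{L^1}^{7/6}\|\rho\|_{L^{5/3}}^{5/6}\lesssim M_0^{7/6}M_2^{1/2}.
\]
For either sign of $\kappa$, we conclude that
\begin{equation}\label{e:energy}
M_2(t)+\|\rho(t)\|_{L^{5/3}}+\|E(t)\|_{L^{15/4}}\le C(M_2(0)).
\end{equation}

In the next two lemmas, $\cL$ is any operator of the form in \eqref{e:nd} with $A\ge0$ and $|A|+|B|\le\Lambda$. The first is the barrier argument of \cite[Section 2]{HST}.

\begin{lemma}\label{l:barrier}
Let $u\in C^1([0,T];\cS)$ satisfy $\cL u\le\Lambda|u|+q(t)\vv^{-k}$, with $q\ge0$ continuous. Then, for some $C=C(k)$,
\[
u\le\overline u:=e^{C\Lambda t}\Big(\|u(0)\|_{0,k}+\int_0^tq\Big)\vv^{-k}.
\]
\end{lemma}

\begin{proof}
For large $C$, we have $\cL\overline u\ge\Lambda\overline u+q\vv^{-k}$. Therefore $e^{-(\Lambda+1)t}(u-\overline u)$ has no positive maximum.
\end{proof}

The second lemma applies the same barrier to derivatives, using Oleinik's device for degenerate equations \cite[Section 3.2]{SV}.

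\begin{lemma}\label{l:deriv}
Let $u\in C^1([0,T];\cS)$, $n\ge2$, and $\Gamma_j=1+\|A\|_{j,0}+\|B\|_{j,0}$. Then
\[
\|u(t)\|_{n,k}^2\le Ce^{C\Lambda t}\Big(\|u(0)\|_{n,k}^2+\int_0^t\big(\Gamma_2\|u\|_{n,k}+\Gamma_n\|u\|_{2,k}+\|\cL u\|_{n,k}\big)\|u\|_{n,k}\Big).
\]
\end{lemma}

\begin{proof}
Suppose that, for some number $\Gamma$,
\begin{equation}\label{e:oleinik}
|\partial A\,e\cdot e|^2\le\Gamma\,Ae\cdot e\qquad\text{for all unit vectors }e.
\end{equation}
Diagonalizing a symmetric matrix $M$, we see that $|\partial A:M|^2\le3\Gamma\tr(MAM)$. A nonnegative function satisfies $|\partial h|^2\le2h\|\partial^2h\|_{L^\infty}$, so \eqref{e:oleinik} holds with $\Gamma=C\Gamma_2$.

For $W=\sum_{|\mu|\le n}|\partial^\mu u|^2$, we have
\begin{equation}\label{e:bern}
\cL W=2\sum\partial^\mu u\,\cL\partial^\mu u-2\sum A\nabla\partial^\mu u\cdot\nabla\partial^\mu u.
\end{equation}
The only terms of order $n+1$ in $\cL\partial^\mu u-\partial^\mu\cL u$ are of the form $\partial A:D^2\partial^{\mu'}u$ with $|\mu'|=n-1$. By Young's inequality, the last sum in \eqref{e:bern} absorbs their contribution, up to an error $C\Gamma W$. The other terms of the commutator are bounded by
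\[
C\vv^{-k}\sum_{j=2}^n\Gamma_j\|u\|_{n+2-j,k}\lesssim\vv^{-k}\big(\Gamma_2\|u\|_{n,k}+\Gamma_n\|u\|_{2,k}\big),
\]
by interpolation. Now apply Lemma \ref{l:barrier} to $W$, with weight $2k$.
\end{proof}

\subsection{Existence of a local solution}

\begin{proposition}\label{p:local}
If $\fin\in\cS$ and $0\le\fin\le1$, there is a solution on $[0,T_0]$, where $T_0>0$ depends only on an upper bound for $\|\fin\|_{2,4}$. Two solutions with the same datum agree wherever both are defined.
\end{proposition}

\begin{proof}
Set $f_0=\fin$. Given $f_j\in C^1([0,T_0];\cS)$ with values in $[0,1]$, let $\cL_j$ be the operator in \eqref{e:nd} built from $f_j$, and solve
\[
\cL_jf_{j+1}=c[f_j]f_j(1-f_{j+1}),\qquad f_{j+1}(0)=\fin.
\]
A linear parabolic equation with a nonnegative diffusion matrix has a unique bounded classical solution, with bounded spatial derivatives of all orders, if its coefficients, source, and datum are continuous and have such bounds \cite[Section 3.2]{SV}. This applies to the equation for $\vv^kf_{j+1}(t,x+tv,v)$, for every $k$. Hence $f_{j+1}\in C^1([0,T_0];\cS)$. By comparison, $0\le f_{j+1}\le1$.

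If $\|f_j\|_{2,4}\le N$, the product rule and interpolation give
\[
\Gamma_n+\|\cL_jf_{j+1}\|_{n,4}\le C(n,N)\big(1+\|f_j\|_{n,4}+\|f_{j+1}\|_{n,4}\big).
\]
Take $N$ to be a large multiple of $1+\|\fin\|_{2,4}$, and $T_0=T_0(N)$ small. Lemma \ref{l:deriv} and induction give $\|f_j\|_{2,4}\le N$ for all $j$. Next, $y_j=\|f_j\|_{n,4}^2$ satisfies $y_{j+1}\le C+C\int_0^t(y_j+y_{j+1})$, so it is bounded on $[0,T_0]$ uniformly in $j$. All derivatives of the coefficients are now bounded, and the same linear argument bounds every $\|f_j\|_{n,k}$.

The differences $d_j=f_{j+1}-f_j$ satisfy $|\cL_jd_j|\le C|d_j|+C\|d_{j-1}\|_{0,4}\vv^{-4}$. By Lemma \ref{l:barrier}, $\|d_j(t)\|_{0,4}\le C\int_0^t\|d_{j-1}\|_{0,4}$. Thus $f_j$ converges in this norm, and by interpolation in $C([0,T_0];\cS)$. The limit solves \eqref{e:nd}, and the equation makes it smooth in $t$. The same difference estimate proves uniqueness.
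\end{proof}

The following lower bounds are proved in Appendix \ref{s:lower}.

\begin{lemma}\label{l:lower}
Let $f\not\equiv0$ be a solution on $[0,T)$, with $T<\infty$. There is $t_*\in(0,T)$ such that $0<f<1$ everywhere for $t\in[t_*,T)$. If $\rho$ is bounded, there is also $\delta>0$ such that $\tilde f\ge\delta$ for $t\in[t_*,T)$ and $|v|\le1$.
\end{lemma}

\subsection{Continuation of solutions: Theorem \ref{t:cont}}
We quote two linear estimates. Let $Q_r=\{-r^2<t\le0,\ |x|<r^3,\ |v|<r\}$, let $F$ be smooth, and suppose that $\Lambda^{-1}I\le\bar A\le\Lambda I$ and $|\bar B|\le\Lambda$ in $Q_1$. H\"older norms are Euclidean in $(t,x,v)$.
\begin{enumerate}
\item[(H)] If $YF=\nabla\cdot(\bar A\nabla F)+\bar B\cdot\nabla F+s$, then $\|F\|_{C^\alpha(Q_{1/2})}\le C(\|F\|_{L^\infty(Q_1)}+\|s\|_{L^\infty(Q_1)})$, where $\alpha\in(0,1)$ and $C$ depend only on $\Lambda$; see \cite[Theorem 3]{GIMV}.
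\item[(S)] If $YF=\bar A:D^2F+\bar B\cdot\nabla F+s$, and the $C^\alpha(Q_1)$ norms of $\bar A$ and $\bar B$ are at most $\Lambda$, then $|\nabla F(0)|+|D^2F(0)|\le C(\alpha,\Lambda)(\|F\|_{L^\infty(Q_1)}+\|s\|_{C^\alpha(Q_1)})$; see the local Schauder estimate in \cite{IM}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{t:cont}]
Proposition \ref{p:local} gives the maximal solution. Suppose that $T<\infty$ and $\rho$ is bounded. We reach a contradiction by bounding $\|f\|_{2,4}$ on $[0,T)$. Constants may depend on $f$, but not on $t<T$. Fix $t_*<t_1<t_2<T$.

\step{Step 1: Decay and ellipticity.}
The coefficients $A$, $B$, $E$, and $c[f]$ are bounded. By Lemma \ref{l:barrier}, $\|f\|_{0,k}\lesssim1$ for every $k$. Lemmas \ref{l:coef}(iii) and \ref{l:lower} give
\begin{equation}\label{e:aniso}
Ae\cdot e\approx\vv^\gamma(1+|v\times e|^2)\qquad\text{for }t\ge t_*,\ |e|=1.
\end{equation}

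\step{Step 2: Derivatives in $v$.}
We use a version of the change of variables in \cite{CSS}. Let $z_0=(t_0,x_0,v_0)$ with $t_0\ge t_1$, and let $J=A(z_0)^{1/2}$, so that $|J|\lesssim1$ and $|J^{-1}|\lesssim\vz^{3/2}$. For $r\le r_0\vz^{-3/2}$, with $r_0$ a small constant, set
\[
F(t,x,v)=f(t_0+r^2t,\ x_0+r^2tv_0+r^3Jx,\ v_0+rJv).
\]
By \eqref{e:main} and \eqref{e:nd}, $F$ solves equations of both types above in $Q_1$. The matrix $\bar A=J^{-1}AJ^{-1}$ is uniformly elliptic by \eqref{e:aniso}. The drifts are bounded because $r|J^{-1}|\lesssim1$, and $s=r^2c[f]\tilde f$.

First take $r=r_0\vz^{-3/2}$ and apply (H). Undoing the transformation costs a fixed power of $\vz$. Hence, for every $k$,
\[
|f(z)-f(z_0)|\lesssim\vz^{-k}|z-z_0|^\alpha\qquad\text{if }t_1\le t\le t_0,\ |z-z_0|\le1.
\]
Indeed, if $z$ is not in the image of $Q_{1/2}$, then $|z-z_0|\gtrsim\vz^{-C}$ and Step 1 suffices. It follows that $A$, $B$, and $c[f]$ are bounded in $C^\alpha$ for $t\ge t_1$.

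Now let $t_0\ge t_2$ and $r=r_0\vz^{-3/\alpha}$. The transformation has Lipschitz constant $\lesssim r$, so $\bar A$ and $\bar B$ are bounded in $C^\alpha(Q_1)$. By (S),
\begin{equation}\label{e:hess}
|\nabla f|+|D^2f|\lesssim\vv^{-6}\qquad\text{for }t\ge t_2.
\end{equation}

\step{Step 3: Derivatives in $x$.}
As in \cite[Section 4]{HST}, a bound for $D^2f$ lets the maximum principle propagate regularity in $x$. Differentiating \eqref{e:nd} and using \eqref{e:hess}, we find $|\cL\partial_{x_i}f|\lesssim\|\nabla_xf\|_{0,6}\vv^{-6}$. Lemma \ref{l:barrier} and Gr\"onwall's inequality give $\|f\|_{1,6}\lesssim1$.

Consequently $\pm\partial A\lesssim a[\vv^{-6}]\lesssim A$ as quadratic forms, so \eqref{e:oleinik} holds with $\Gamma\lesssim1$. Consider \eqref{e:bern} with $u=f$ and $n=2$. Apart from the terms $\partial A:D^2\partial f$, which are absorbed as before, every term in $\cL\partial^\mu f$ is $\lesssim(1+\|f\|_{2,4})\vv^{-4}$. For the term $\partial^\mu A:D^2f$, this uses \eqref{e:hess}. Thus $\cL W\lesssim(1+\|f\|_{2,4}^2)\vv^{-8}$. Lemma \ref{l:barrier} and Gr\"onwall's inequality now bound $\|f\|_{2,4}$.
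\end{proof}

\section{Integrability of the density and the Coulomb case}\label{s:serre}

\subsection{Two consequences of compensated integrability}
Serre's inequality \cite[Section 2]{Se1} (see also \cite{Se2}) states that a compactly supported $C^1$ field $\mathbf T$ of symmetric positive semidefinite $4\times4$ matrices satisfies
\begin{equation}\label{e:serre}
\int_{\R^4}(\det\mathbf T)^{1/3}\le C\Big(\int_{\R^4}|\Div\mathbf T|\Big)^{4/3}.
\end{equation}
The divergence is taken row by row.

\begin{lemma}\label{l:serre}
Let $I$ be a compact interval. Let $g\ge0$ be $C^1$ on $I\times\T^3\times\R^3$, and suppose $g$ and its first derivatives decay rapidly in $v$. Define
\[
P_0=\sup_I\iint\vv g+\Big\|\int Yg\dd v\Big\|_{L^1_{t,x}},\qquad
P_1=\sup_I\iint\vv^2g+\Big\|\int v\,Yg\dd v\Big\|_{L^1_{t,x}}.
\]
The following hold with constants depending only on an upper bound for $|I|$.
\begin{enumerate}
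\item[(i)] If $g\le1$, then $\|\rho_g\|_{L^2_{t,x}}^2\lesssim P_0^{1/3}P_1$.
\item[(ii)] For every measurable $\lambda(t,x)\ge0$,
\[
\|\lambda^{3/7}\rho_g\|_{L^{7/6}_{t,x}}\lesssim P_0+P_1+\int_I\iint\lambda\,|\nabla\sqrt g|^2.
\]
\end{enumerate}
\end{lemma}

It is essential for us that $\lambda$ may vanish on an arbitrary set.

\begin{proof}
Let $\mathbf T=\int(1,v)\otimes(1,v)\,g\dd v$, so that $\Div_{t,x}\mathbf T=\int(1,v)Yg\dd v$. Extend $\mathbf T$ periodically. Multiply it by a fixed cutoff in $x$ that equals $1$ on the unit cube, and by a smooth approximation of $\one_I$ with total variation $2$. The first component of the resulting divergence has $L^1$ norm $\lesssim P_0$, and the others have $L^1$ norm $\lesssim P_1$.

For $\ell>0$, use $\ell t$ as the time variable and multiply the tensor on both sides by $\operatorname{diag}(\ell,1,1,1)$. Then \eqref{e:serre} bounds $\iint(\det\mathbf T)^{1/3}$ by $C\ell^{-1/3}(\ell P_0+P_1)^{4/3}$. Choosing $\ell=P_1/P_0$, we get
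\begin{equation}\label{e:det}
\int_I\int_{\T^3}(\det\mathbf T)^{1/3}\lesssim P_0^{1/3}P_1.
\end{equation}

Where $\rho_g>0$, let $\bar v$ and $\Sigma$ be the mean and covariance of the probability density $g/\rho_g$. Then $\det\mathbf T=\rho_g^4\det\Sigma$. By Chebyshev's inequality, half of the mass lies in the ellipsoid $\Sigma^{-1}(v-\bar v)\cdot(v-\bar v)\le6$. If $g\le1$, this forces $\rho_g\lesssim(\det\Sigma)^{1/2}$, and (i) follows.

For (ii), let $e$ be a unit vector. Then
\[
\rho_g=-2\int e\cdot(v-\bar v)\,\sqrt g\;e\cdot\nabla\sqrt g\dd v\le2(\rho_g\,\Sigma e\cdot e)^{1/2}\|\nabla\sqrt g\|_{L^2_v}.
\]
This bounds each eigenvalue of $\Sigma$ from below, so $\rho_g^{7/3}\lesssim(\det\mathbf T)^{1/3}\|\nabla\sqrt g\|_{L^2_v}^2$. By \eqref{e:det} and the Cauchy--Schwarz inequality,
\[
\iint\lambda^{1/2}\rho_g^{7/6}\dd x\dd t\lesssim(P_0+P_1)^{2/3}\Big(\int_I\iint\lambda|\nabla\sqrt g|^2\Big)^{1/2}.
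\]
Raise this to the power $6/7$ and use Young's inequality.
\end{proof}

\subsection{Coulomb collisions: Theorem \ref{t:coulomb}}

\begin{proof}[Proof of Theorem \ref{t:coulomb}]
Constants here depend on $k$, $\kappa$, and $\|\fin\|_{0,k}$, which controls $M_2(0)$. By \eqref{e:weak}, $\int Yf\dd v=0$ and $\int v\,Yf\dd v=\rho E$. The latter is bounded in $L^1_x$ by \eqref{e:energy}. Applying Lemma \ref{l:serre}(i) with $g=f$ on intervals of length at most $1$, we find
\begin{equation}\label{e:L2}
\int_0^t\|\rho(s)\|_{L^2}^2\dd s\lesssim1+t.
\end{equation}
The kernel of $\nabla_x\Delta_x^{-1}$ is $O(|x|^{-2})$. Hence $|E|\lesssim r\|\rho\|_{L^\infty}+r^{-1/2}\|\rho\|_{L^2}$ for all $r>0$, that is, $|E|\lesssim\|\rho\|_{L^2}^{2/3}\|\rho\|_{L^\infty}^{1/3}$.

Let $\overline f=(R(t)/\vv)^k$, where
\[
R'=C_0\big(1+\|\rho(t)\|_{L^2}^{2/3}\big)R,\qquad R(0)^k=1+\|\fin\|_{0,k}.
\]
Suppose that $f<\overline f$ fails at some time. Since $f$ decays faster than $\overline f$, there is a first contact point. At that time $f\le\min(1,\overline f)$, so $\|\rho\|_{L^\infty}\lesssim R^3$. By Lemma \ref{l:coef}(i), $|A|\lesssim R^2$ and $|B|\lesssim(1+\|\rho\|_{L^2}^{2/3})R$. At the contact point, $\overline f=f\le1$, so $\vv\ge R$. Therefore
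\[
8\pi\overline f\ge\cL f\ge\cL\overline f\ge(kC_0-C)\big(1+\|\rho\|_{L^2}^{2/3}\big)\overline f
\]
there, with $C$ independent of $C_0$. This is impossible for large $C_0$. Thus $f<\overline f$, and \eqref{e:L2} gives $R(t)\le Ce^{Ct}$.
\end{proof}

Theorems \ref{t:coulomb} and \ref{t:cont} prove Theorem \ref{t:main} for $\gamma=-3$.

\section{Propagation of moments}\label{s:moments}

In this section and the next, $\gamma\in(-3,-2]$, and $f\not\equiv0$ is a solution on $[0,T)$, $T<\infty$, with datum as in Theorem \ref{t:main}. Our goal is to bound $\rho$.

We begin with a qualitative observation. On each compact subinterval of $[0,T)$, the coefficients are bounded, so $Ne^{Nt}\exp(-(1+T-t)\vv^{7/4})$ is an upper barrier for $f$ if $N$ is large. By interpolation on unit balls, every derivative of $f$ is $O(e^{-\vv^{7/4}/4})$ on such a subinterval. This justifies the computations below. By Lemma \ref{l:lower}, we may also shift the origin of time and assume that
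\[
0<f<1\quad\text{on }[0,T)\times\T^3\times\R^3.
\]
From now on, constants may depend on $T$ and on the new datum $f(0)$. They are uniform on $[0,T)$.

\subsection{Polynomial moments}

\begin{proposition}\label{p:poly}
Every $M_n$ is bounded on $[0,T)$. Consequently, $\cE\in L^\infty_tL^q_x$ for all $q<\infty$, and $E$ is bounded.
\end{proposition}

\begin{proof}
By \eqref{e:energy}, it is enough to show that a bound for $M_n$, with $n\ge2$, implies one for $M_m$, where $m=10n/9$.

Let $H=1+\rho+|E|^2$. For $1\le q<\infty$ and $1/r=1/3+1/(2q)$, the Hardy--Littlewood--Sobolev inequality gives $\|E\|_{L^{2q}}^2\lesssim\|\rho\|_{L^r}^2\le\|\rho\|_{L^{3/2}}\|\rho\|_{L^q}$. Hence
\begin{equation}\label{e:H}
\|H\|_{L^q_x}\lesssim1+\|\rho\|_{L^q_x}.
\end{equation}
In particular, $H$ is bounded in $L^{(n+3)/3}_x$.

\step{Step 1: Dyadic shells.}
For dyadic $R\ge1$, let $\rho_R$ and $\rho_R^*$ be the integrals of $f$ over $\{R\le\vv<2R\}$ and $\{R/2\le\vv\le4R\}$. We have $\|\rho_R^*\|_{L^1_x}\lesssim R^{-n}$ and $\rho_R^*\lesssim R^3$, so
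\[
\int H\rho_R^*\dd x\lesssim\|\rho_R^*\|_{L^{(n+3)/n}_x}\lesssim R^{3-n}.
\]
Let $g=\chi(\vv/R)f$, where $0\le\chi\le1$ is smooth, equal to $1$ on $[1,2]$, and supported in $[1/2,4]$. The second expression in \eqref{e:fric} shows that $|\mathcal F[\psi]|\lesssim\|D^2\psi\|_{L^\infty}(1+\rho)\int_{\operatorname{supp}\psi}f$. Thus \eqref{e:weak} gives
\[
\Big|\int Yg\dd v\Big|+R^{-1}\Big|\int v\,Yg\dd v\Big|\lesssim\big(R^{-1}|E|+R^{-2}(1+\rho)\big)\rho_R^*\lesssim(1+R^{-2}H)\rho_R^*.
\]
Therefore $P_0\lesssim R^{1-n}$ and $P_1\lesssim R^{2-n}$. By Lemma \ref{l:serre}(i),
\begin{equation}\label{e:shell}
\|\rho_R\|_{L^2_{t,x}}\lesssim R^{7/6-2n/3}.
\end{equation}
Let $p=6/5+4n/9>2$. Then $\|\rho_R\|_{L^p_{t,x}}^p\lesssim R^{3(p-2)+7/3-4n/3}=R^{-1/15}$. Summing in $R$ and using \eqref{e:H}, we get $H\in L^p([0,T)\times\T^3)$.

\step{Step 2: The next moment.}
Since $\vv^m$ is convex, \eqref{e:weak} gives
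\[
M_m'\lesssim M_m+\iint H\vv^{m-2}f\lesssim M_m+\sum_RR^{m-2}\int_{\{H>R^2\}}H\rho_R\dd x.
\]
We have $\|H\one_{\{H>R^2\}}\|_{L^2_{t,x}}\lesssim R^{2-p}$. By \eqref{e:shell}, the time integral of the sum is at most
\[
C\sum_RR^{m-p+7/6-2n/3}=C\sum_RR^{-1/30}<\infty.
\]
Gr\"onwall's inequality now bounds $M_m$.

Finally, $\cE^q\lesssim1+\int\vv^{6q}f\dd v$ by H\"older's inequality and $f\le1$, and $\|E\|_{L^\infty}\lesssim\|\rho\|_{L^4}$.
\end{proof}

\subsection{An exponential moment}

\begin{proposition}\label{p:exp}
The integral $\iint fe^{\vv^{3/2}}$ is bounded on $[0,T)$. Consequently, for $K\ge2$,
\begin{equation}\label{e:small}
\big|\{(t,x):\rho\ge K^3\}\big|\lesssim e^{-(K/2)^{3/2}}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\phi=\exp((1+T-t)\vv^{3/2})$ and $Z(t)=\iint f\phi$. Fix $I=[t_0,t_0+\tau]\subset[0,T)$ with $\tau\le1$, and set
\[
\overline Z=1+\sup_IZ,\qquad\cB=\{(t,x)\in I\times\T^3:\tilde\rho\ge2\},\qquad g=\vv^{-10}\phi f.
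\]

\step{Step 1: The moment inequality.}
The weight $\phi$ is convex in $v$, $|\nabla\phi|+|D^2\phi|\lesssim\vv\phi$, and $|A|\lesssim1+\tilde\rho$. Hence
\[
Z'\le\iint f\phi\,\big[C(1+\tilde\rho)\vv-\vv^{3/2}\big].
\]
Outside $\cB$, the bracket is bounded above. On $\cB$, it is positive only if $\vv\lesssim\cE^2$, so it is at most $C\cE^{23}\vv^{-10}$. Therefore
\begin{equation}\label{e:Z}
\overline Z\le1+Z(t_0)+C\tau\overline Z+C\iint_\cB\cE^{23}\rho_g\dd x\dd t.
\end{equation}

\step{Step 2: The transport terms.}
The weight $\omega=\vv^{-3}\phi$ satisfies $\omega(w)\lesssim\omega(v)$ when $|w|\le|v|$. Since $f\le1$,
\begin{equation}\label{e:swap}
\rho\int\omega f\dd v\lesssim\iint_{|w|\le|v|}\omega(v)f(v)f(w)\dd w\dd v\lesssim\int\phi f\dd v.
\end{equation}
Apply \eqref{e:weak} to the components of $(1,v)\vv^{-10}\phi$, using the first expression in \eqref{e:fric}. All the resulting terms, and the term from $\partial_t\phi$, are $\lesssim(1+\rho)\int\omega f$. Thus the quantities in Lemma \ref{l:serre} satisfy $P_0+P_1\lesssim\overline Z$.

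\step{Step 3: A weighted entropy estimate.}
Let $\theta=\vv^{-7}\phi$, $\Phi(s)=s\log s-s$, and $\Psi(s)=\int_0^s(1-2r)\log r\dd r$. Testing \eqref{e:main} with $\theta\log f$ gives
\[
\begin{split}
\frac{\mathrm d}{\mathrm dt}\iint\theta\,\Phi(f)+\iint\theta\,\frac{A\nabla f\cdot\nabla f}f
&=\iint\Phi(f)\big(\partial_t\theta+(E+b[\tilde f])\cdot\nabla\theta+A:D^2\theta\big)\\
&\quad+\iint\Psi(f)\big(b[f]\cdot\nabla\theta-c[f]\theta\big)+\iint\theta\,c[f]\tilde f\log f.
\end{split}
\]
To justify this, truncate $\theta$ in $v$, integrate in time, and remove the truncation by monotone and dominated convergence.

The integrands on the right are $\lesssim(1+\rho)\vv^{3/2}\theta f(1+|\log f|)$. Moreover, $f|\log f|\le\vv^2f+e^{-\vv^2/2}$. By \eqref{e:swap}, the right-hand side is $\lesssim\overline Z$, and so is $|\iint\theta\,\Phi(f)|$. It follows that
\[
\int_I\iint\theta\,\frac{A\nabla f\cdot\nabla f}f\lesssim\overline Z.
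\]
On $\cB$, Lemma \ref{l:coef}(ii) gives $A\gtrsim\cE^{-2}\vv^{-3}I$. Also, $|\nabla\sqrt g|^2\lesssim\vv^{-3}\theta|\nabla f|^2/f+\phi f$. With $\lambda=\cE^{-2}\one_\cB$, we obtain $\int_I\iint\lambda|\nabla\sqrt g|^2\lesssim\overline Z$.

\step{Step 4: Conclusion.}
By Lemma \ref{l:serre}(ii) and Proposition \ref{p:poly},
\[
\iint_\cB\cE^{23}\rho_g\le\|\cE^{24}\|_{L^7(I\times\T^3)}\|\lambda^{3/7}\rho_g\|_{L^{7/6}_{t,x}}\lesssim\tau^{1/7}\overline Z.
\]
Thus \eqref{e:Z} gives $\overline Z\le2(1+Z(t_0))$ whenever $\tau\le\tau_0$, where $\tau_0>0$ does not depend on $t_0$. Finitely many iterations bound $Z$ on $[0,T)$.

If $\rho(t,x)\ge K^3$, then $f(t,x,\cdot)$ has mass at least $(1-\pi/6)K^3\ge1$ in $\{|v|\ge K/2\}$. Chebyshev's inequality gives \eqref{e:small}.
\end{proof}

\section{Pointwise bounds}\label{s:point}

We keep the setting of Section \ref{s:moments} and return to the barriers.

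\begin{proposition}\label{p:point}
We have $\sup_{t<T}\|f(t)\|_{0,6}<\infty$.
\end{proposition}

\begin{proof}
Let $C_0$ be a constant, fixed in Step 1, and let $K$ be large. In this proof, $\Lambda$ denotes a quantity of the form $e^{CK}$. The constant $C$ may change from line to line, but it does not depend on $K$, or on the parameters $t_1$, $l$, and $j$ below.

Set $N(t)=e^{K+C_0Kt}$. For $l\in[1,2]$, consider the two families of barriers
\[
F_l=lN(t)\vv^{-6}\qquad\text{and}\qquad F_l=1-\frac{3-l}{N(t)}.
\]
Since $f(0)\in\cS$ and $\sup f(0)<1$, we have $f(0)\le F_1$ for both families when $K$ is large. Suppose that
\begin{equation}\label{e:boot}
f\le3N\vv^{-6}\quad\text{and}\quad f\le1-\frac1{2N}\qquad\text{on }[0,t_1],
\end{equation}
for some $t_1<T$. We show that $f\le F_2$ on $[0,t_1]$ for both families. This strictly improves \eqref{e:boot}, so the proposition follows by continuity in $t_1$.

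Let $\cB=\{(t,x)\in[0,t_1]\times\T^3:\rho\ge K^3\}$. By \eqref{e:boot}, $\cE$ and all the coefficients are bounded by $\Lambda$, and $\tilde f\ge f/\Lambda$. Applying Lemma \ref{l:coef}(ii) to $f$, we get
\begin{equation}\label{e:ellB}
A\ge\Lambda^{-1}\vv^{-3}I\qquad\text{on }\cB\times\R^3.
\end{equation}
We use no lower bound on $A$ outside this set, other than $A\ge0$.

\step{Step 1: The barriers are supersolutions outside $\cB$.}
Let $F=F_l$ belong to either family, and let $u=(f-F)_+$. On $\{u>0\}$, we have
\begin{equation}\label{e:u}
Yu+E\cdot\nabla u=\nabla\cdot\big(A\nabla u-u(1-2F-u)\,b[f]\big)+G,
\end{equation}
where
\[
G=A:D^2F+\big(b[\tilde f]-(1-2F)b[f]-E\big)\cdot\nabla F+c[f]F(1-F)-\partial_tF.
\]
On this set $0\le F<1$. For the first family, this forces $\vv\ge e^{K/6}$. Hence, for both families,
\begin{equation}\label{e:flat}
|\nabla F|+|D^2F|\lesssim e^{-K/6}F\qquad\text{on }\{u>0\}.
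\end{equation}
In particular, $|G|\le\Lambda$ there.

Outside $\cB$, Lemma \ref{l:coef}(i) gives $c[f]\lesssim K$, and the other coefficients are $\lesssim K^3$. For the two families we obtain, respectively,
\[
G\le\big(CK^3e^{-K/6}+CK-C_0K\big)F\qquad\text{and}\qquad G\le(CK-C_0K)(1-F).
\]
We fix $C_0$, independently of $K$, so that $G\le0$ wherever $u>0$ and $(t,x)\notin\cB$.

\step{Step 2: The energy estimate.}
We use the identity
\begin{equation}\label{e:chain}
u(1-2F-u)\nabla u=\nabla\Big(\frac{1-2F}2u^2-\frac13u^3\Big)+u^2\nabla F.
\end{equation}
Testing \eqref{e:u} with $u$, we find
\[
\frac12\frac{\mathrm d}{\mathrm dt}\iint u^2+\iint\big(A\nabla u\cdot\nabla u+G_-u\big)
=\iint\Big[c[f]\Big(\frac{1-2F}2u^2-\frac13u^3\Big)+u^2\,b[f]\cdot\nabla F+G_+u\Big].
\]
The integrand on the right is at most $\Lambda u$ on $\cB$. Outside $\cB$, it is at most $CKu^2$, by Step 1. Since $u(0)=0$, Gr\"onwall's inequality gives
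\begin{equation}\label{e:en}
\sup_{[0,t_1]}\iint u^2+\int_0^{t_1}\!\!\iint\big(A\nabla u\cdot\nabla u+|G|u\big)\le\Lambda V,\qquad V:=\int_{\cB\times\R^3}u.
\end{equation}

\step{Step 3: Gain of integrability on $\cB$.}
Let $g=\vv^{-4}u^2$, which is $C^1$ and decays rapidly. Let $\psi$ be a component of $(1,v)\vv^{-4}$. Test \eqref{e:u} with $2\psi u$, integrating in $v$ only, and use \eqref{e:chain} again. This gives
\[
\Big|\int\psi\,Y(u^2)\dd v\Big|\le\Lambda\int\big(A\nabla u\cdot\nabla u+u^2+|G|u\big)\dd v.
\]
By \eqref{e:en}, the quantities in Lemma \ref{l:serre} satisfy $P_0+P_1\le\Lambda V$. By \eqref{e:ellB} and \eqref{e:en}, we also have $\int_{\cB\times\R^3}|\nabla\sqrt g|^2\le\Lambda V$. Lemma \ref{l:serre}(ii) with $\lambda=\one_\cB$, and the Sobolev inequality in $v$, now give
\[
\|g\one_\cB\|_{L^{7/6}_{t,x}L^1_v}+\|g\one_\cB\|_{L^1_{t,x}L^3_v}\le\Lambda V.
\]
Interpolating with weights $14/17$ and $3/17$, we obtain
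\begin{equation}\label{e:gain}
\|g\one_\cB\|_{L^{17/15}_{t,x,v}}\le\Lambda V.
\end{equation}

\step{Step 4: Iteration.}
Let $u_j$, $g_j$, and $V_j$ correspond to $l=2-2^{-j}$. For either family, $u_j\ge2^{-j}\Lambda^{-1}\vv^{-6}$ on $\{u_{j+1}>0\}$, so $g_j\ge4^{-j}\Lambda^{-1}\vv^{-16}$ there. Since $u_{j+1}\le f$,
\[
V_{j+1}\le8^j\Lambda\int_{\cB\times\R^3}\vv^{18}f\,g_j^{16/15}
\le8^j\Lambda\,\|\vv^{18}f\|_{L^{17}_{t,x,v}}\|g_j\one_\cB\|_{L^{17/15}_{t,x,v}}^{16/15}
\le8^j\Lambda V_j^{16/15}.
\]
The last step uses Proposition \ref{p:poly} and \eqref{e:gain}. If $V_0\le8^{-225}\Lambda^{-15}$, induction gives $V_j\le8^{-15j}V_0$.

By \eqref{e:small}, $V_0\le\iint_\cB\rho\le e^{CK-(K/2)^{3/2}}$. The required smallness therefore holds once $K$ is large, independently of $t_1$. Hence $V_j\to0$, and \eqref{e:en} shows that $(f-F_2)_+=0$ on all of $[0,t_1]\times\T^3\times\R^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
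Let $f$ be the maximal solution from Theorem \ref{t:cont}, and suppose $T<\infty$. Then $\rho$ is bounded on $[0,T)$, by Theorem \ref{t:coulomb} if $\gamma=-3$ and by Proposition \ref{p:point} if $\gamma>-3$. This contradicts Theorem \ref{t:cont}.
\end{proof}

\appendix

\section{Lower bounds for particles and holes}\label{s:lower}

The following is a qualitative form of the mass-spreading argument of \cite{HST0}. As in \cite{GH}, it is applied to both $f$ and $1-f$.

\begin{proof}[Proof of Lemma \ref{l:lower}]
In Steps 1 and 2, we work on a compact initial time interval of length less than $1/2$, where $|A|+|B|+c[f]\le\Lambda$. We have $\cL f\ge0$ and $\cL(1-f)\ge-\Lambda(1-f)$. If $\rho(t,x)>0$, then $\tilde f(t,x,\cdot)\not\equiv0$ by continuity and decay, so $A(t,x,v)$ is positive definite for all $v$.

\step{Step 1: Positivity travels along curves that avoid vacuum.}
Let $h$ be $f$ or $1-f$. Let $X:[s,s']\to\T^3$ be smooth, with $\rho(t,X(t))>0$ throughout. We claim that if $h(t,X,\dot X)$ is positive at $t=s$, then it is positive at $t=s'$.

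For small $r$, we have $A\ge\lambda I$ with $\lambda>0$ on the tube $\{|x-X|\le r,\ |v-\dot X|\le r\}$, and $h>0$ on its initial slice. Let
\[
\zeta=r^2-|v-\dot X|^2,\qquad\xi=r^2\big(1-2(t-s)\big)-|x-X|^2.
\]
Where $\zeta$ and $\xi$ are positive, $Y\xi\le0$ and
\[
\cL\zeta^3\le C\zeta^2-24\lambda(r^2-\zeta)\zeta\le C'\zeta^3.
\]
For small $\varepsilon>0$, comparison in this region gives $h\ge\varepsilon e^{-(C'+\Lambda)t}\zeta^3\xi$. This proves the claim.

\step{Step 2: Vacuum disappears.}
Since $f(0)\not\equiv0$, there are $x_0$ and small $r,s_0>0$ such that $\rho>0$ for $t\le s_0$ and $|x-x_0|<2r$. A curve in this ball can have arbitrary initial and final velocities. By Step 1, $f(s,x,v)>0$ for $0<s\le s_0$, $|x-x_0|<2r$, and all $v$.

For such $s$ and any $v_0$, consider
\[
\underline f=\varepsilon\big(r^2-|x-x_0-(t-s)v_0|^2-|v-v_0|^2-C_1(t-s)\big),\qquad t\ge s.
\]
If $C_1=C_1(\Lambda)$ is large, then $\cL\underline f\le0$ where $\underline f>0$. For small $\varepsilon$, we have $\underline f\le f$ at time $s$, and hence afterwards. So $\rho(t,x_0+(t-s)v_0)>0$ for $t-s<r^2/C_1$, and this time does not depend on $v_0$. Taking $s=t/2$ and varying $v_0$, we find $t_*>0$ with $\rho>0$ on $(0,t_*]\times\T^3$. By Step 1, $0<f(t_*)<1$ everywhere. Since $f$ decays, $\sup f(t_*)<1$.

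\step{Step 3: Later times.}
Suppose that $|A|+|B|+c[f]\le\Lambda$ on $[t_*,T')$, where $T'\le T$. Then $|\cL\vv|\le C\Lambda$. For each $L>1$ there is $\varepsilon_L>0$, depending only on $L$ and $f(t_*)$, such that comparison gives
\[
f\ge\varepsilon_L\big(L-\vv-C\Lambda(t-t_*)\big),\qquad1-f\ge\big(1-\sup f(t_*)\big)e^{-\Lambda(t-t_*)}
\]
on $[t_*,T')$. Taking $T'<T$ and $L$ arbitrary proves that $0<f<1$. If $\rho$ is bounded, we may take $T'=T$ and $L=3+C\Lambda T$, which gives the lower bound for $\tilde f$.
\end{proof}

\end{document}
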